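# Convex local solutions of degenerate Hessian equations: smooth existence and a sharp obstruction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $2\le k\le n$ and $m=n-k+1$. Let $S_k[u]$ be the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. We study
$$S_k[u]=K(y)\,g(y,u,Du)\tag{1}$$
near $0\in\mathbb R^n$. Throughout, $K$ and $g$ are smooth, $K\ge0$, $K(0)=0$ and $g(0)>0$. Local solutions are defined on a ball about $0$ and normalized by $u(0)=0$, $Du(0)=0$.

### Previous results

For $k=n$, Lin [Li] (for $n=2$) and Hong–Zuily [HZ] constructed local solutions of any finite regularity. Hong and Zuily also obtained $C^\infty$ solutions under finite-order vanishing hypotheses.

For $k<n$, smooth local solutions always exist, by Chen–Han [CH] and Tian–Wang–Xu [TWX], but the solutions constructed there are not convex. The strongest statement we know about convex solutions is the main theorem of Tian and Xu [TX]. It asserts that if
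$$\operatorname{rank}D^2K(0)\ge n-k+1,\tag{H}$$
then (1) has a strictly convex $H^s$ local solution for each $s\ge2[n/2]+5$.

We raise the regularity to $C^\infty$ or analytic, and we go beyond (H). We also show that **the assertion of [TX] is false as stated, for every $2\le k\le n-1$**, so an additional hypothesis is unavoidable. The convexity proof in [TX, §7] derives identities for a correction term $w$ by letting $\varepsilon\to0$, although $w$ depends on $\varepsilon$. We use no result of [TX].

### New results

The additional hypothesis is a Łojasiewicz inequality:
$$K(y)\ge c|y|^N\ \text{ near }0,\quad\text{for some }c>0,\ N\in\mathbb N.\tag{L}$$

Call a convex solution *transversal* if the quadratic form $D^2K(0)$ does not vanish identically on $\ker D^2u(0)$. Since $S_k[u](0)=0$, this kernel has dimension at least $m$. Hence every convex solution is transversal when $\operatorname{rank}D^2K(0)\ge k$.

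**Theorem A.** Assume (H). In each of the following cases, (1) has a strictly convex, transversal, $C^\infty$ local solution with $D^2u\ge cK\,I$.

- (a) Condition (L) holds.
- (b) $K$ and $g$ are real analytic. The solution is then real analytic.
- (c) $g$ is replaced by $g+h$ for a suitable $h=h(y)$ that is flat at $0$. One can take $h$ arbitrarily small in $C^\infty$.

Fix a closed ball $\overline\Omega$, with $0$ in its interior, on which $K$ is defined. Let $\mathcal G$ be the Baire space of positive functions $g=g(y)$ in $C^\infty(\overline\Omega)$.

**Theorem B.** Let $k\le n-1$, and suppose that (L) fails. Then the set of $g\in\mathcal G$ for which (1) has a convex transversal $C^4$ local solution is meagre.

**Corollary C.** Let $k\le n-1$.

(a) Under (H), the following are equivalent:

1. (L) holds.
2. For every $g$ there is a strictly convex transversal $C^\infty$ local solution.
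3. For a non-meagre set of $g\in\mathcal G$ there is a convex transversal $C^4$ local solution.

The word "transversal" can be deleted if $\operatorname{rank}D^2K(0)\ge k$. This is automatic when $n\ge2k-1$, in particular when $k=2$.

(b) Write $y=(x,z)\in\mathbb R^{k-1}\times\mathbb R^m$ and let
$$K=(z_1-|x|^2)^2+z_2^2+\dots+z_m^2.$$
Then (H) holds. Yet for all $g\in\mathcal G$ outside a meagre set, (1) has no convex $C^4$ local solution at all.

Part (b) contradicts the assertion of [TX], since $H^{2[n/2]+5}\subset C^4$.

The next theorem needs no rank condition. For an $m$-plane $V$ and even $d\ge2$, let $\Delta_V$ be the Laplacian along $V$. In the space of homogeneous polynomials of degree $d$, define the convex cone
$$\mathcal C_V^d=\{\Delta_Vq:\ q\text{ a homogeneous polynomial of degree }d+2,\ D^2q|_V\ge0\text{ on }\mathbb R^n\}.$$

**Theorem D.**

(a) Let $N\ge1$ be an integer. Suppose $\psi=O(|y|^2)$ is smooth, $\operatorname{rank}D^2\psi(0)=k-1$, and
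$$D^2\psi\ge c|y|^NI,\qquad S_k[\psi]-Kg(y,\psi,D\psi)=O(|y|^{N+1}).$$
Then (1) has a strictly convex $C^\infty$ local solution $u=\psi+O(|y|^{N+3})$.

(b) Let $K=K_d+O(|y|^{d+1})$, with $K_d$ homogeneous of even degree $d$.

- If $K_d$ is interior to some $\mathcal C^d_V$, then (1) has a strictly convex $C^\infty$ local solution for every $g$.
- Conversely, if a smooth convex solution has $\ker D^2u(0)=V$, then $K_d\in\mathcal C_V^d$.
- The interior of $\mathcal C_V^d$ contains the $(d/2)$-th power of every positive definite quadratic form.

Thus $K$ may vanish to arbitrarily high order. As a condition on $D^2K(0)$ alone, however, (H) is optimal in Theorem A.

**Theorem E.** Let $k\le n-1$. Every nonnegative quadratic form of rank at most $n-k$ is the quadratic part of a polynomial $K$ satisfying (L) for which (1) has no convex $C^3$ local solution, whatever $g$ is.

The novelty of these results lies in the range $k<n$. One case of the classification remains open. If $m\le\operatorname{rank}D^2K(0)<k$ and (L) fails, we exclude non-transversal solutions only for particular $K$, as in Corollary C(b).

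## 2. Preliminaries

Functions are real valued, $\|\cdot\|_s$ is the $H^s$ norm, and $K_j$ is the Taylor term of $K$ of degree $j$ at $0$. Put
$$\mathcal F[u]=S_k[u]-Kg(y,u,Du),\qquad a^{ij}=\frac{\partial S_k}{\partial u_{ij}}(D^2u).$$
The symmetric matrix $a$ is divergence free [Re], so $L=a^{ij}\partial_{ij}=\partial_i\,a^{ij}\partial_j$.

Let $u$ be convex, with Hessian eigenvalues $\mu_1\ge\dots\ge\mu_n\ge0$. The eigenvalues of $a$ are the $(k-1)$-th elementary symmetric functions of $(\mu_j)_{j\ne i}$. Therefore
$$\mu_1\cdots\mu_k\le S_k[u]\le\tbinom nk\mu_1\cdots\mu_k,\qquad a\ge\mu_2\cdots\mu_k\,I\ge cS_k[u]\,I,\tag{2}$$
where $c$ depends on an upper bound for $\mu_1$.

If $D^2u(0)$ has rank $k-1$, then $a(0)=\sigma\Pi$. Here $\sigma=S_{k-1}[u](0)>0$, and $\Pi$ is the orthogonal projection onto $V=\ker D^2u(0)$.

**Lemma 1.** If $u$ is a convex $C^4$ solution and $D^2K(0)\ne0$, then $\operatorname{rank}D^2u(0)=k-1$.

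*Proof.* The rank is at most $k-1$ by (2). For unit $\nu\in\ker D^2u(0)$, the nonnegative $C^2$ function $u_{\nu\nu}$ vanishes at $0$, so it is $O(|y|^2)$. If the rank were at most $k-2$, the min–max principle would give $\mu_{k-1}=O(|y|^2)$. Then $K=O(|y|^4)$, a contradiction. ∎

## 3. Regularity

In this section $u$ is a convex $C^4$ local solution with $\operatorname{rank}D^2u(0)=k-1$. We assume that $u$ is transversal or that (L) holds.

Combining paralinearization with a subelliptic estimate is a known method; see [Bo], [Xu], [HZ]. We prove the version we need, with uniform constants.

When $g=g(y)$, call $(u,g)$ *$M$-controlled* if $u$ is a convex solution on $B_{1/M}$ and
$$\|u\|_{C^4(B_{1/M})}\le M,\qquad g\ge 1/M,\qquad \sigma\ge1/M,\qquad K_2(\nu)\ge1/M$$
for some unit vector $\nu\in V$. The function $K$ is regarded as fixed.

**Lemma 2.** There are $\rho,\gamma,C>0$ such that
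$$\|v\|_\gamma^2\le C\,Q(v),\qquad Q(v):=\int a\nabla v\cdot\nabla v,\qquad v\in C_c^\infty(B_\rho).\tag{3}$$
For $M$-controlled pairs these constants depend only on $M$.

*Proof.* Take a unit vector $\nu\in V$, with $K_2(\nu)>0$ in the transversal case. The $C^2$ vector field $X=a\nu$ satisfies $X(0)=\sigma\nu\neq0$ and $|Xv|^2\le C\,a\nabla v\cdot\nabla v$.

Pass to flow-box coordinates in which $X=\partial_1$. This change is bi-Lipschitz, so it preserves $H^\gamma$ norms up to constants for $0\le\gamma\le1$. By (2),
$$Q(v)\ge c\int\big(|\partial_1v|^2+K|\nabla v|^2\big).$$

In a small box, $\{K\le\delta\}$ meets each line parallel to the first axis in a set of measure at most $C\delta^{1/N}$. This is clear under (L). In the transversal case it holds with $N=2$, because $X^2K=D^2K(X,X)+DK\cdot(DX)X\ge c$ near $0$.

For small $h$, put $v_h=v(\cdot+h)-v$ and $\delta=2\operatorname{Lip}(K)|h|$. On each such line, $\sup|v_h|^2\le C\int|\partial_1v_h|^2$. Hence
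$$\int_{\{K\le\delta\}}v_h^2\le C\delta^{1/N}Q(v).$$
If $K(y)>\delta$, then $K\ge\delta/2$ on the segment $[y,y+h]$. Hence
$$\int_{\{K>\delta\}}v_h^2\le C|h|^2\delta^{-1}Q(v).$$
So $\|v_h\|_0^2\le C|h|^{1/N}Q(v)$. Poincaré's inequality gives $\|v\|_0^2\le CQ(v)$. These two bounds give (3) with $\gamma=1/(4N)$. ∎

Fix a ball $B\subset B_\rho$ about $0$. Multiply $u$ and $K$ by a cutoff equal to $1$ on $B$, so that $u$, $K$ and $a$ are compactly supported on $\mathbb R^n$.

For $\lambda=1,2,4,\dots$ we use two Fourier multipliers. Each symbol is a fixed smooth, real, even function of $\xi/\lambda$.

- $P=P_\lambda$ is the Littlewood–Paley projection, with symbol supported in $\lambda/2\le|\xi|\le2\lambda$.
- $H=H_\lambda$ has symbol $0$ near the origin and $1$ for $|\xi|\ge\lambda/(4k)$.

Thus $PH=P$. The kernels of $P$ and $1-H$ are rescaled Schwartz functions. So altering a function at a fixed distance from a set changes its images on that set by $O(\lambda^{-\infty})$, together with all derivatives. We call this *pseudolocality*.

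**Lemma 3.** Let $s\ge2$, let $B''\Subset B'\subset B$ be balls, and let $v\in H^2(\mathbb R^n)\cap H^s(B')$. Suppose that for every $\lambda$,
$$PLHv=E+K\operatorname{div}E'\ \text{ in }B',\qquad\|E\|_{L^2(B')}+\|E'\|_{L^2(B')}\le C_0\lambda^{-s}.$$
Then
$$\|v\|_{H^{s+\gamma/2}(B'')}\le C\big(C_0+\|v\|_{H^s(B')}+\|v\|_2\big).$$
The constant depends on $u$ only through $\|a\|_{C^2}$, the constant in $a\ge cKI$, and the constant in (3).

*Proof.* Normalize the sum in parentheses to be $1$. Take $\chi,\chi_1\in C_c^\infty(B')$ with $\chi=1$ on $B''$ and $\chi_1=1$ near $\operatorname{supp}\chi$. By pseudolocality we may replace $v$ by $\chi_1v$ and keep the hypothesis near $\operatorname{supp}\chi$. Then $\tilde v=Hv$ satisfies $\|\tilde v\|_j\le C\lambda^{j-s}$ for $j=0,1,2$.

Integration by parts gives
$$Q(\chi P\tilde v)=-\langle PL\tilde v,\chi^2P\tilde v\rangle-\langle[a^{ij},P]\tilde v_{ij},\chi^2P\tilde v\rangle+\int(a\nabla\chi\cdot\nabla\chi)(P\tilde v)^2.$$
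The last term is $O(\lambda^{-2s})$. In the first term, integrate $\operatorname{div}E'$ by parts and use $a\ge cKI$. This bounds it by
$$C\lambda^{-s}\big(\lambda^{-s}+Q(\chi P\tilde v)^{1/2}\big).$$

For the middle term, insert $a(y)-a(y-h)=Da(y)h+O(|h|^2)$ into the kernel of the commutator. This gives
$$[a^{ij},P]\tilde v_{ij}=\lambda\,(\partial_la^{ij})A_{ijl}\tilde v+O_{L^2}(\lambda^{-s}).$$
Here each $A=A_{ijl}$ is convolution with $\lambda^n\alpha(\lambda\,\cdot)$ for a real odd Schwartz function $\alpha$. Thus $A$ is skew-adjoint and commutes with $P$. With $b=\chi^2\partial_la^{ij}\in C^1_c$,
$$2\langle bA\tilde v,P\tilde v\rangle=\big\langle([P,b]A-[A,b]P)\tilde v,\tilde v\big\rangle=O(\lambda^{-1})\|\tilde v\|_0^2.$$
So the middle term is also $O(\lambda^{-2s})$.

It follows that $Q(\chi Pv)\le C\lambda^{-2s}$, and (3) gives $\|\chi Pv\|_\gamma\le C\lambda^{-s}$. Frequencies outside $[\lambda/4,4\lambda]$ contribute $O(\lambda^{-\infty})$ to every Sobolev norm of $\chi Pv$. Hence $\|\chi Pv\|_{s+\gamma/2}\le C\lambda^{-\gamma/2}$. Now sum over $\lambda$. ∎

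Since $S_k$ is a polynomial of degree $k$, the function $S_k[u-Hu]$ has spectrum in $|\xi|\le\lambda/4$. So $P$ annihilates it. Taylor expansion of $S_k$ at $D^2u$ then gives
$$PLHu=PS_k[u]+PR_\lambda,\qquad|R_\lambda|\le C|HD^2u|^2.\tag{4}$$

**Proposition 4.** The solution $u$ is smooth near $0$. For $M$-controlled pairs and every integer $s$, the norm $\|u\|_{H^s(B_{\rho/2})}$ is bounded in terms of $M$, $s$ and $\|g\|_{C^s}$.

*Proof.* Suppose $u\in H^s_{\rm loc}(B)$ with $s\ge4$. Then $HD^2u$ is $O(\lambda^{-2})$ in $L^\infty$ and $O(\lambda^{2-s})$ in $L^2_{\rm loc}(B)$. So $PR_\lambda=O(\lambda^{-s})$ in $L^2_{\rm loc}(B)$.

Next, $G=g(y,u,Du)$ lies in $H^{s-1}_{\rm loc}(B)$. Cut $G$ off, using pseudolocality, and write
$$P(KG)=[P,K]G+K\operatorname{div}(\nabla\Delta^{-1}PG).$$
Both $[P,K]G$ and $\nabla\Delta^{-1}PG$ are $O(\lambda^{-s})$ in $L^2$. By (4) and Lemma 3, $u\in H_{\rm loc}^{s+\gamma/2}(B)$. Iteration proves both assertions. ∎

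## 4. Proof of Theorem D(a)

Choose orthonormal coordinates $y=(x,z)$ with $\ker D^2\psi(0)=\{x=0\}$. Adding to $\psi$ a homogeneous polynomial $q$ of degree $j+2\ge3$ changes $\mathcal F[\psi]$ by $\sigma\Delta_zq+O(|y|^{j+1})$. The operator $\Delta_z$ is surjective on polynomials. By induction and Borel's lemma, we can therefore change $\psi$ by $O(|y|^{N+3})$ so that $\mathcal F[\psi]$ is flat at $0$. The hypotheses are preserved.

Let $\mathcal L$ be the linearization of $\mathcal F$ at $\psi$. By (2), its principal matrix satisfies $a\ge c|y|^NI$. Put $A=6N+3$ and $s=A+n+5$. Write $j^Aw$ for the Taylor polynomial of $w$ of degree $A$ at $0$, and let
$$Y=\{f\in H^s(\mathbb R^n):j^{A-2}f=0\}.$$

### Step 1. A right inverse with vanishing jets

We construct a ball $B$ about $0$ and a bounded linear map $T:Y\to H^s(B)$ such that $\mathcal LTf=f$ in $B$ and $j^ATf=0$.

Under the dilation $y\mapsto\varepsilon y$, the operator $\varepsilon^2\mathcal L$ becomes an operator $\mathcal L_\varepsilon$. Its coefficients differ from those of $\sigma\Delta_z$ by $O(\varepsilon)$ in every $C^j(B_2)$.

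Take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Take a smooth $\omega(y_n)\ge0$ that equals $0$ for $|y_n|\le1$ and $1$ for $|y_n|\ge2$. On $\mathbb R^n$ set
$$\tilde{\mathcal L}=\chi\mathcal L_\varepsilon+(1-\chi)\sigma\Delta_z-\omega.$$
Its principal matrix $\tilde a$ is nonnegative, and
$$-\langle\tilde{\mathcal L}w,w\rangle=\int(\tilde a\nabla w\cdot\nabla w+\omega w^2)+O(\varepsilon)\|w\|_0^2.$$

Let $X=\tilde a^{nj}\partial_j$ and $\theta=\arctan y_n$. Then $X\theta+\omega\ge c$, $\operatorname{div}X=O(\varepsilon)$, and $|Xw|^2\le C\tilde a\nabla w\cdot\nabla w$. The identity
$$\int(X\theta+\theta\operatorname{div}X)w^2=-2\int\theta\,w\,Xw$$
therefore gives $-\langle\tilde{\mathcal L}w,w\rangle\ge c\|w\|_0^2$, uniformly for small $\varepsilon$.

Apply this inequality to $\Lambda w$, where $\Lambda=(1-\Delta)^{s/2}$. The operator $[\Lambda,\tilde{\mathcal L}+\omega]\Lambda^{-1}$ has order one, a purely imaginary principal symbol, and symbol seminorms $O(\varepsilon)$. Its symmetric part therefore has $L^2$ norm $O(\varepsilon)$. The operator $[\Lambda,\omega]$ has order $s-1$. So for small $\varepsilon$,
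$$\|w\|_s\le C(\|\tilde{\mathcal L}w\|_s+\|w\|_{s-1}).$$
Interpolation and the $L^2$ estimate remove the last term.

We now use elliptic regularization, as in [KN]. The same bounds hold for $\tilde{\mathcal L}+\delta\Delta$, uniformly in $\delta>0$. This operator maps $H^{s+2}$ bijectively onto $H^s$, by Lax–Milgram and elliptic regularity. Weak limits as $\delta\to0$ solve $\tilde{\mathcal L}w=f$ in $H^s$, and the solution is unique by the $L^2$ estimate. We obtain a linear right inverse $\mathcal R_\varepsilon:H^s\to H^s$, bounded uniformly in $\varepsilon$.

It remains to correct the jet. Let $\mathcal P_A$ be the space of polynomials of degree at most $A$, and put
$$\mathcal J_0=\{p\in\mathcal P_A:\Delta_zp=0\},\qquad\mathcal J_\varepsilon=\{p\in\mathcal P_A:j^{A-2}\mathcal L_\varepsilon p=0\}.$$
Since $\Delta_z:\mathcal P_A\to\mathcal P_{A-2}$ is onto, these spaces have the same dimension for small $\varepsilon$.

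For $p\in\mathcal J_0$, the function $h_p=p-\mathcal R_\varepsilon(\chi\mathcal L_\varepsilon p)$ solves $\mathcal L_\varepsilon h_p=0$ in $B_1$, and $j^Ah_p=p+O(\varepsilon)|p|$. So $p\mapsto j^Ah_p$ is an isomorphism $\mathcal J_0\to\mathcal J_\varepsilon$. For $f\in Y$ we have $j^A\mathcal R_\varepsilon f\in\mathcal J_\varepsilon$. Subtract from $\mathcal R_\varepsilon f$ the function $h_p$ with the same jet. Fixing $\varepsilon$ and undoing the dilation gives $T$.

### Step 2. Recovering two derivatives with a weight

For $w=Tf$ we claim that
$$\sum_{j\le3}|D^jw|\le C|y|^{6N}\|f\|_s,\qquad\sum_{j=s+1}^{s+2}\big\||y|^{6N}D^jw\big\|_{L^2(\frac12B)}\le C\|f\|_s.\tag{5}$$
The first bound follows from $H^s\subset C^A$ and $j^Aw=0$.

For the second, note that $w\in H^{s+2}_{\rm loc}(B\setminus\{0\})$ by ellipticity. Let $U$ be a ball with centre at distance $t$ from $0$ and radius $c_1t^N$, where $c_1$ is small. Freezing $a$ at the centre and using Plancherel's theorem gives
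$$\|D^2\phi\|_0\le Ct^{-N}\|a^{ij}\phi_{ij}\|_0$$
for $\phi$ supported in $U$. Inserting a cutoff, we get
$$\|v\|_{H^2(\frac12U)}\le Ct^{-3N}\big(\|a^{ij}v_{ij}\|_{L^2(U)}+\|v\|_{H^1(U)}\big).$$
Apply this to the derivatives of $w$ of order at most $s-1$. Then apply it on $\frac12U$ to those of order at most $s$. The result is
$$\|w\|_{H^{s+2}(\frac14U)}\le Ct^{-6N}\big(\|f\|_{H^s(U)}+\|w\|_{H^s(U)}\big).$$
Square and sum over a family of such balls that has bounded overlap and whose quarters cover $\frac12B\setminus\{0\}$. This proves (5).

### Step 3. Contraction

Write $\mathcal F[\psi+w]=\mathcal F[\psi]+\mathcal Lw+\mathcal N(w)$. Here $\mathcal N$ is a smooth function of $y$ and $(w,Dw,D^2w)$ that vanishes to second order in the latter variables. Fix $\eta\in C_c^\infty(\frac12B)$ equal to $1$ near $0$. For small $f_1,f_2\in Y$ and $w_i=Tf_i$, we claim
$$\|\eta\mathcal N(w_1)-\eta\mathcal N(w_2)\|_s\le C(\|f_1\|_s+\|f_2\|_s)\|f_1-f_2\|_s.\tag{6}$$

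A point is removable for $H^s$ when $n\ge2$, so it suffices to differentiate away from $0$. Each derivative of order at most $s$ is a sum of products with bounded coefficients. Each product contains one derivative of $w_1-w_2$ and at least one derivative of $w_1$ or $w_2$.

All factors but the highest have order at most $s/2+2$, so they are bounded by Sobolev embedding. If the highest has order at most $s$, it is controlled in $L^2$. If it has order $s+1$ or $s+2$, the other factors have order at most $3$, and the two bounds in (5) control the product. This proves (6).

Moreover $\mathcal N(Tf)=O(|y|^{2A-4})$, so $\eta\mathcal N(Tf)\in Y$. By flatness, $\eta(\cdot/\tau)\mathcal F[\psi]\to0$ in $Y$ as $\tau\to0$. For small $\tau$, the map
$$f\mapsto-\eta(\cdot/\tau)\mathcal F[\psi]-\eta\mathcal N(Tf)$$
is therefore a contraction of a small closed ball of $Y$.

Its fixed point gives a $C^4$ solution $u=\psi+Tf$ near $0$. We have $D^2u\ge c'|y|^NI$, so $u$ is strictly convex. By (2), $K$ satisfies (L). Proposition 4 now shows that $u$ is smooth near $0$. ∎

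## 5. Proofs of Theorems A and D(b)

Let $E_0=\operatorname{diag}(I_{k-1},0)$. For symmetric matrices $W$,
$$S_k(E_0+W)=\operatorname{tr}W_{zz}+O(|W|^2).\tag{7}$$

### Proof of Theorem A

Choose orthonormal coordinates $(x,z)\in\mathbb R^{k-1}\times\mathbb R^m$ that diagonalize $K_2$, with $K_2(0,z)=\sum c_iz_i^2$ and all $c_i>0$. Near $0$, the set $\{D_zK=0\}$ is a graph $\Gamma=\{z=\varphi(x)\}$, with $\varphi(0)=0$ and $D\varphi(0)=0$. Put $t=z-\varphi(x)$ and $\kappa(x)=K(x,\varphi(x))\ge0$. Then
$$K\asymp\kappa+|t|^2,\qquad K=\kappa+\sum c_it_i^2+O(|y|^3),\qquad\kappa=O(|x|^2).$$

For small $\epsilon>0$, let
$$q(t)=\epsilon|t|^4+\tfrac1{12}\sum\big(g(0)c_i-4(m+2)\epsilon\big)t_i^4.$$
This is a variant of the quartic used in [TX]. It satisfies $\Delta q=g(0)\sum c_it_i^2$ and $D^2q\ge4\epsilon|t|^2I$. Set
$$\psi_1=\tfrac12|x|^2+\big(\alpha(x)+\beta(x)\cdot t\big)|t|^2+q(t).$$

**Choice of $\alpha$ and $\beta$.** On $\Gamma$ we have $\psi_1=|x|^2/2$, $D\psi_1=(x,0)$ and $D^2\psi_1=E_0+2\alpha(Dt)^TDt$. By (7), the condition $\mathcal F[\psi_1]|_\Gamma=0$ reads
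$$2m\alpha+O(\alpha^2)=\kappa\,g|_\Gamma.$$
It involves neither $\beta$ nor derivatives of $\alpha$. The implicit function theorem gives a solution with $\alpha\asymp\kappa$ and $2m\alpha=g(0)\kappa+O(|x|^3)$.

On $\Gamma$ we also have $a=\Pi+O(\kappa)$, $D_zK=0$ and $D_z\Delta_z\psi_1=(2m+4)\beta$. The third derivatives of $\psi_1$ on $\Gamma$ are affine in $\beta$ and contain no derivatives of $\beta$. So the condition $D_z\mathcal F[\psi_1]|_\Gamma=0$ is a linear system
$$\big((2m+4)I+O(\kappa)\big)\beta=O(\kappa).$$
It has a smooth solution $\beta=O(\kappa)$.

With these choices, $\mathcal F[\psi_1]=O(|t|^2)$. Since $D^2\psi_1-E_0=O(|y|^2)$, formula (7) also gives
$$\mathcal F[\psi_1]=2m\alpha+\Delta q-g(0)K+O(|y|^3)=O(|y|^3).$$
If $K$ and $g$ are analytic, so is $\psi_1$.

**A Cauchy problem.** In the coordinates $(x,t)$, the equation $\mathcal F[\psi_1+\psi_2]=0$ can be solved for $\partial_{t_m}^2\psi_2$ near the zero jet. Impose zero Cauchy data on $\Sigma=\{t_m=0\}$.

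For analytic data, the Cauchy–Kovalevskaya theorem gives an exact analytic solution $\psi=\psi_1+\psi_2$. For smooth data, the Taylor recursion in $t_m$ and Borel's lemma give a smooth $\psi=\psi_1+\psi_2$ with $\mathcal F[\psi]$ flat along $\Sigma$. In both cases $j^2\psi_2=0$.

Write $\mathcal F[\psi]-\mathcal F[\psi_1]=\mathcal M\psi_2$. Here $\mathcal M$ is a linear second-order operator with smooth coefficients, for which $\Sigma$ is noncharacteristic.

If $\mathcal M\psi_2=O(|y-p|^j)$ at a point $p\in\Sigma$, then $\psi_2=O(|y-p|^{j+2})$. Otherwise the lowest Taylor term of $\psi_2$ at $p$ would be annihilated by the principal part of $\mathcal M$ frozen at $p$. That term is divisible by $t_m^2$, and its lowest power of $t_m$ shows that this is impossible.

Apply this with $j=2$ at every point of $\Gamma$, and with $j=3$ at $0$. It follows that $\psi_2$ is a sum of quartic monomials in $t$ with smooth coefficients vanishing at $0$. Hence $D^2\psi_2=O(|y||t|^2)$.

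**Convexity.** In the coordinates $(x,z)$ we now have
$$\psi_{xx}=I+o(1),\qquad\psi_{xz}=O(\kappa+|y||t|),$$
$$\psi_{zz}=2\alpha I+D^2q+O(\kappa|t|+|y||t|^2)\ge cKI.$$
Since $|\psi_{xz}|^2\le C|y|^2K$, it follows that $D^2\psi\ge c'KI$ near $0$.

A segment on which $\psi$ is affine must therefore lie in $\{K=0\}\subset\Gamma$. Its direction is then close to the $x$-plane, and $D^2\psi$ is positive in such directions. So there is no such segment, and $\psi$ is strictly convex. The kernel of $D^2\psi(0)$ is the $z$-plane, which gives transversality.

**Conclusion.** Case (b) is proved.

In case (a), apply Theorem D(a) to $\psi$. The solution satisfies $D^2u\ge(c'K-C|y|^{N+1})I\ge c''KI$.

In case (c), note that $K\ge ct_m^2$. So $\mathcal F[\psi]/K$ extends smoothly and is flat along $\Sigma$. Take $h=\eta(\cdot/\tau)\mathcal F[\psi]/K$. Then $\psi$ solves the equation with $g+h$ near $0$, and $h\to0$ in $C^\infty$ as $\tau\to0$. ∎

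### Proof of Theorem D(b)

Take $V=\{x=0\}$.

If $K_d$ is interior, then $K_d-\epsilon\Delta_z|y|^{d+2}\in\mathcal C_V^d$ for some $\epsilon>0$. So $K_d=\Delta_zq$ with $q_{zz}\ge c|y|^dI$. By (7), Theorem D(a) applies to $\psi=\frac12|x|^2+g(0)q$ with $N=d$.

For the converse, use the partial Legendre transform $v(p,z)=u-x\cdot p$, where $p=u_x=u_{xx}(0)x+O(|y|^2)$. Then
$$v_{zz}=u_{zz}-u_{zx}u_{xx}^{-1}u_{xz}\ge0,$$
and $D^2u-\operatorname{diag}(0,v_{zz})$ has rank $k-1$. Hence $S_k[u]=(\sigma+o(1))\operatorname{tr}v_{zz}$, so $v_{zz}=O(|y|^d)$. The Taylor term $q$ of $v$ of degree $d+2$ therefore satisfies $q_{zz}\ge0$ and $\sigma\Delta_zq(u_{xx}(0)x,z)=g(0)K_d$. Thus $K_d\in\mathcal C_V^d$.

Finally, $\mathcal C_V^d$ contains $(\theta\cdot y)^d$ whenever $\theta\not\perp V$. So a nonzero linear functional that is nonnegative on the cone is nonnegative on all $d$-th powers of linear forms. It is positive on some of them, because they span. It is therefore positive on
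$$|Ty|^d=c\int_{S^{n-1}}(\theta\cdot Ty)^d\,d\theta$$
for every invertible matrix $T$. By the separation theorem, $|Ty|^d$ is interior. ∎

## 6. Proof of Theorem B

When (L) fails, convexity imposes infinitely many relations on the Taylor coefficients of $u$. By Section 3, the high-frequency part of $u$ is determined by $g$. We perturb $g$ so as to violate one of these relations. The use of Baire category for nonsolvability goes back to Lewy [Le].

**Lemma 5.** Suppose (L) fails. There are a unit vector $e\in\ker D^2K(0)$ and constants $C_d$ such that every smooth germ $F$ with $F=O(K)$ satisfies
$$|\partial_e^dF(0)|\le C_d\sum_{j<d}|D^jF(0)|\qquad(d\ge1).$$

*Proof.* Choose $y_j\to0$ with $y_j\neq0$, $K(y_j)\le|y_j|^j$ and $y_j/|y_j|\to e$. Then $K_2(e)=0$. Since $K_2\ge0$, this gives $D^2K(0)e=0$.

Let $I_d$ be the vector space of polynomials $p$ of degree at most $d$ with $p(y_j)=o(|y_j|^d)$. It contains $j^dF$. If $p\in I_d$ is homogeneous of degree $d$, then $p(e)=0$. So on $I_d$ the linear functional $p\mapsto\partial_e^dp(0)$ factors through $p\mapsto j^{d-1}p$. The bound follows because $I_d$ is finite dimensional. ∎

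### Step 1. A countable decomposition

Consider pairs $(\Pi,\nu)$, where $\Pi$ is an orthogonal projection of rank $m$, $\nu$ is a unit vector in its range, and $K_2(\nu)>0$. For $\Pi\xi\ne0$ put
$$G_{\Pi,\nu}(\xi)=K_2(\partial_\xi)\frac{(\nu\cdot\xi)^2}{|\Pi\xi|^2}.$$
Since $m\ge2$, there is $\xi_0$ with $\nu\cdot\xi_0=0$ and $\Pi\xi_0\ne0$. This is the only place where $k<n$ is used. At such a point,
$$G_{\Pi,\nu}(\xi_0)=2K_2(\nu)/|\Pi\xi_0|^2>0.$$
So each pair has a compact neighbourhood $\mathcal O$ and a closed ball $\mathcal B$ such that $\Pi\xi\ne0$ and $G_{\Pi,\nu}(\xi)>0$ for all $(\Pi,\nu)\in\mathcal O$ and $\xi\in\pm\mathcal B$. Countably many such $\mathcal O$ cover the set of pairs.

Let $\mathcal E=\mathcal E(M,\mathcal O)$ be the set of $g\in\mathcal G$ that belong to an $M$-controlled pair $(u,g)$ with $(\Pi,\nu)\in\mathcal O$. By Lemma 1, every $g$ that has a convex transversal $C^4$ solution lies in one of these countably many sets. It suffices to show that $\mathcal E$ is nowhere dense.

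Suppose instead that its closure contains $\{g:\|g-g_*\|_{C^{N_0}}<\epsilon\}$. Fix an even integer $d\ge\max(N_0+3,\,3n+12)$, and put
$$\ell=d-n-3,\qquad s_*=d+n+2.$$
Then $2\ell-4\ge s_*$ and $\ell\ge n+5$.

Fix a nonzero real Schwartz function $\phi$ whose Fourier transform is even, nonnegative and supported in $\pm\mathcal B$. Put
$$f_r(y)=r^{d-5/2}\phi(y/r).$$
As $r\to0$, $f_r\to0$ in $C^{d-3}$. So for small $r$ there is $g_r\in\mathcal E$ with $\|g_r-g_*-f_r\|_{C^{s_*}}\le1$. Let $u=u_r$ be a corresponding solution, with associated $L,\sigma,\Pi,\nu$. **All constants below are independent of $r$.**

By Proposition 4, $u$ is smooth near $0$ and bounded in $H^{d-3}(B_{\rho/2})$, hence in $C^\ell(B_{\rho/2})$. Use the setting of Section 3 with $B=B_{\rho/4}$ and a cutoff supported in $B_{\rho/2}$. Then $u$ is bounded in $C^\ell(\mathbb R^n)$, and $a$ is bounded in $C^{\ell-2}(\mathbb R^n)$.

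### Step 2. The response to $f_r$

Let $L_i$ be the operator obtained from $L$ by replacing $a$ with its Taylor term of degree $i$. The symbol $-\sigma|\Pi\xi|^2$ of $L_0$ is bounded away from zero on $\pm\mathcal B$. Differentiation and multiplication by polynomials do not enlarge the spectrum. So we can define $W_0,\dots,W_{n+2}$, with spectra in $\pm\mathcal B$, by
$$L_0W_j=K_{j+2}\,\phi-\sum_{i=1}^jL_iW_{j-i}.$$
These functions are bounded in the Schwartz space. Put
$$w(y)=r^{d+3/2}\sum_{j=0}^{n+2}r^jW_j(y/r).$$
Taylor's formula for $a$ and $K$ gives
$$\|Lw-Kf_r\|_{L^\infty}\le Cr^{d-1/2+n+3}\le Cr^{s_*}.\tag{8}$$

### Step 3. The difference $u-w$ is bounded in $C^{d+2}$ near $0$

We first claim that for every $\lambda$,
$$\|P(LHw-Kf_r)\|_{L^\infty}\le C\lambda^{-s_*}.\tag{9}$$
We use the identity
$$P\big(F_1\cdot(1-H)F_2\big)=P\big(HF_1\cdot(1-H)F_2\big),$$
which follows from the supports of the symbols. Choose $C_1$ so that $Hw=Hf_r=0$ whenever $\lambda\ge C_1/r$.

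If $\lambda\ge C_1/r$, the left side of (9) equals $\|P(HK\cdot f_r)\|_{L^\infty}$. This is $O(\lambda^{-\infty})$ because $K$ is smooth.

If $\lambda<C_1/r$, then (8) is $O(\lambda^{-s_*})$. Moreover,
$$\|PL(1-H)w\|_{L^\infty}\le C\|Ha\|_{L^\infty}\|D^2w\|_{L^\infty}\le C\lambda^{2-\ell}r^{d-1/2}\le C\lambda^{-s_*}.$$
This proves (9).

In (4) we have $|R_\lambda|\le C\lambda^{4-2\ell}\le C\lambda^{-s_*}$. Therefore
$$PLH(u-w)=P\big(S_k[u]-Kf_r\big)+O_{L^\infty}(\lambda^{-s_*}).$$
The function $S_k[u]-Kf_r$ is bounded on $\mathbb R^n$. On $B$ it equals $K(g_r-f_r)$, which is bounded in $C^{s_*}$. So the right side is $O(\lambda^{-s_*})$ on $\frac12B$.

The function $u-w$ is bounded in $H^2(\mathbb R^n)$. Finitely many applications of Lemma 3 now bound it in $H^{s_*}$, hence in $C^{d+2}$, on a fixed ball about $0$. Consequently,
$$D^ju(0)=O(1)\quad(j\le d+1),\qquad D^{d+2}u(0)=r^{-1/2}D^{d+2}W_0(0)+O(1).\tag{10}$$

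### Step 4. Contradiction with convexity

Take an orthonormal eigenbasis of $D^2u(0)$ whose first $k-1$ vectors have positive eigenvalues and whose $k$-th vector is $\nu$. Let $F(y)$ be the leading $k\times k$ minor of $D^2u(y)$ in this basis.

All principal minors are nonnegative by convexity, and those of order $k$ sum to $S_k[u]$. So $0\le F\le Kg_r$ near $0$. By (10), the derivatives of $F$ at $0$ of order less than $d$ are bounded. Lemma 5 then gives
$$\partial_e^dF(0)=O(1).\tag{11}$$

At the origin, the only nonzero cofactor of this minor is the $(k,k)$ cofactor, and it equals $\sigma$. So (10) also gives
$$\partial_e^dF(0)=r^{-1/2}\sigma\,\partial_e^d\partial_\nu^2W_0(0)+O(1).\tag{12}$$

Now $\sigma\widehat W_0=|\Pi\xi|^{-2}K_2(\partial_\xi)\hat\phi$. Since $D^2K(0)e=0$, the operator $K_2(\partial_\xi)$ commutes with multiplication by $e\cdot\xi$. Fourier inversion and integration by parts yield
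$$\big|\sigma\,\partial_e^d\partial_\nu^2W_0(0)\big|=(2\pi)^{-n}\int(e\cdot\xi)^d\,G_{\Pi,\nu}(\xi)\,\hat\phi(\xi)\,d\xi\ge c>0.$$
The lower bound is uniform because $d$ is even and $G_{\Pi,\nu}(\xi)$ is positive on the compact set $\mathcal O\times(\pm\mathcal B)$. As $r\to0$, (12) contradicts (11). ∎

## 7. Proofs of Corollary C and Theorem E

Corollary C(a) follows from Theorem A(a), Theorem B and Baire's theorem. The remaining statements use one more lemma.

**Lemma 6.** Let $u$ be convex and $C^3$ near $0$. Let $y,\tilde y$ be close to $0$, and let $\delta>0$ be small. If $\mu_k(y)\le\delta$ and $|Du(y)-Du(\tilde y)|\le\delta^3$, then $S_k[u](\bar y)\le C\delta$ at the midpoint $\bar y=(y+\tilde y)/2$.

*Proof.* Subtract the tangent plane at $y$. Then $u\ge0$ and $u(\tilde y)\le C\delta^3$. Let $h$ lie in the span of eigenvectors for $\mu_k(y),\dots,\mu_n(y)$, with $|h|=\delta$. By convexity and Taylor's formula,
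$$u(\bar y\pm h)\le\tfrac12u(y\pm2h)+\tfrac12u(\tilde y)\le C\delta^3.$$
Hence
$$D^2u(\bar y)(h,h)\le u(\bar y+h)+u(\bar y-h)-2u(\bar y)+C\delta^3\le C'\delta^3.$$
The min–max principle gives $\mu_k(\bar y)\le C'\delta$, and (2) finishes the proof. ∎

### Proof of Corollary C(b)

The zero set $Z$ of $K$ is a paraboloid of dimension $k-1\ge1$. At each $p\in Z$, the analogue of (L) fails and $\ker D^2K(p)=T_pZ$.

Apply Theorem B at each point of a countable dense subset of $Z\cap\Omega$. For $g$ outside a meagre set, no convex $C^4$ solution is transversal at any of these points.

Suppose such a $g$ has a convex $C^4$ solution near $0$. By Lemma 1, the spaces $\ker D^2u(p)$, for $p\in Z$, form a $C^2$ bundle of rank $m$. They are contained in $T_pZ$ on a dense set, hence everywhere near $0$.

A nonvanishing section of this bundle therefore has integral curves in $Z$, and $Du$ is constant along them. So there are distinct $y,\tilde y\in Z$ with $Du(y)=Du(\tilde y)$ and $\mu_k(y)=0$. Letting $\delta\to0$ in Lemma 6 shows that their midpoint lies in $Z$. This is impossible on a paraboloid. ∎

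### Proof of Theorem E

Write the given form as $\sum_{i\le n-k}c_iy_i^2$ with $c_i\ge0$. Let $y''$ denote the last $k$ coordinates. Put $t_1=y_1-|y''|^2$, and $t_i=y_i$ for $2\le i\le n-k$. Define
$$K=\sum_{i\le n-k}c_it_i^2+t_1^4+|y|^{30k}.$$
This polynomial satisfies (L) and has the required quadratic part.

Suppose $u$ is a convex $C^3$ solution. Parametrize a piece of $Z=\{t=0\}$ by $y''\in[0,r]^k$, and let $\Phi(y'')$ be the value of $Du$ at the corresponding point. By (2), the $k$-dimensional Jacobian of $\Phi$ is at most $C\mu_1\cdots\mu_k\le Cr^{30k}$. So the image of $\Phi$ has $k$-dimensional Hausdorff measure at most $Cr^{31k}$.

We now use the argument of Besicovitch's cube inequality. Let $\theta$ be the least distance between the images of two opposite faces of the cube. Consider the $k$ functions
$$y''\mapsto\operatorname{dist}\big(\Phi(y''),\Phi(\{y''_i=0\})\big).$$
By the Poincaré–Miranda theorem, the map with these components covers $[0,\theta]^k$. It is the composition of $\Phi$ with a $\sqrt k$-Lipschitz map. Hence $\theta\le Cr^{31}$.

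For small $r$ there are therefore points $y,\tilde y\in Z$ with
$$|y''-\tilde y''|\ge r,\qquad|Du(y)-Du(\tilde y)|\le r^{30},\qquad\mu_k(y)\le Cr^{30}.$$
Lemma 6 with $\delta=r^{10}$ gives $K(\bar y)\le Cr^{10}$. On the other hand, $t_1(\bar y)=|y''-\tilde y''|^2/4\ge r^2/4$, so $K(\bar y)\ge r^8/256$. This is a contradiction for small $r$. ∎
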